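\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ch}{\mathrm{H}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\BUC}{\mathrm{BUC}(\Theta)}

\title{A short proof of the convergence of monotone schemes for path-dependent PDEs}
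\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ren and Tan \cite{RT} on the convergence of monotone schemes for fully nonlinear path-dependent PDEs (PPDE). If a limit of the scheme fails the supersolution inequality, then monotonicity provides, at every nearby node, a law for the next increment under which the numerical solution minus the test function decreases in mean. We chain these laws and take a weak limit. The resulting measure contradicts the tangency of the test function. The proof solves no optimal stopping problem, needs no strong invariance principle, and relies only on textbook probability.
\end{abstract}

\section{Introduction}

The theorem of Barles and Souganidis \cite{BS} states that a monotone, consistent and stable scheme converges to the viscosity solution of a PDE, provided the PDE satisfies a comparison principle. Its proof is short. Near a point where a test function touches the limit, local compactness gives a point where a translate of it touches the numerical solution, and there one applies monotonicity and consistency.

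Non-Markovian control problems and games lead to PPDEs, whose state variable is a continuous path. In the viscosity theory of Ekren, Keller, Touzi and Zhang \cite{EKTZ,ETZ}, a test function is tangent to the solution in mean, with respect to all short stopping times and a family $\cP$ of semimartingale measures. See \cite{RTZ} for a survey.

The path space is not locally compact, and the known extensions of \cite{BS} to this theory find the touching point by optimal stopping. Zhang and Zhuo \cite{ZZ} use the theory of optimal stopping under nonlinear expectation of \cite{ETZos}, with a monotonicity condition that excludes the usual finite difference scheme. Ren and Tan \cite{RT} found a condition that covers the classical schemes of stochastic control. Their proof combines a continuous-time stopping problem, a discrete-time problem of mixed control and stopping, and a strong invariance principle. Later, Ren and Rosestolato \cite{RR} obtained a general stability theorem for viscosity solutions by weak compactness. They modify the definition of solution, and still solve a (randomized) stopping problem by dynamic programming.

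Our objective is a simpler proof of the theorem of \cite{RT}, for which we know of no proof other than the original one. The idea is that no touching point is needed. When the viscosity inequality fails, the contrapositive of the monotonicity condition can be applied at \emph{every} node of a neighbourhood. It yields the transition laws of a chain along which the numerical solution minus the test function is a supermartingale. A weak limit of these chains belongs to $\cP$, and this single measure contradicts the tangency in mean.

The tools are classical. Reading a scheme as a controlled chain and passing to weak limits is the method of Kushner and Dupuis \cite{KD}, applied to path-dependent control by Tan \cite{Tan}. Our compactness lemma is a variant, with drift and unbounded increments, of Dolinsky, Nutz and Soner \cite[Lemma 3.3]{DNS}; see also Zheng \cite{Zheng}. We prove it in full. Choosing moves step by step to produce a supermartingale is common in control and games, see e.g.\ \cite{PSSW}. We avoid measurable selection by a countable covering, as in Bouchard and Touzi \cite{BT}. The use of a short deterministic horizon, before which an exit is unlikely, comes from \cite{ZZ,RT}. Our contribution is to show that these tools suffice for a general monotone scheme.

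Section \ref{sec:prelim} fixes the notation. Section \ref{sec:main} states the theorem and compares its hypotheses and proof with those of \cite{RT}. Section \ref{sec:proofs} contains the whole proof.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$ and $L>0$. Let $\Om:=\{\om\in C([0,T];\R^d):\om_0=0\}$, with canonical process $B$ and canonical filtration $(\cF_t)$, and let $\Sd$ be the space of symmetric $d\times d$ matrices. We write $\|\om\|_t:=\sup_{s\le t}|\om_s|$ and $\|\om\|:=\|\om\|_T$. The space $\Theta:=[0,T]\times\Om$ is separable for the pseudo-distance
\[
\dist\big((t,\om),(t',\om')\big):=|t-t'|+\|\om_{t\wedge\cdot}-\om'_{t'\wedge\cdot}\|.
\]
The bounded uniformly continuous functions on $\Theta$ form the space $\BUC$. We write $u_t(\om):=u(t,\om)$ for a function $u$ on $\Theta$, and $\f_t(\om):=\f(t,\om_t)$ for a function $\f$ on $\R\times\R^d$.

For $\om,x\in\Om$, $z\in\R^d$ and $h>0$, define the concatenations
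\[
(\om\otimes_t x)_s:=\om_{s\wedge t}+x_{(s-t)^+},
\qquad
(\om\otimes^h_t z)_s:=\om_{s\wedge t}+\frac{(s-t)^+\wedge h}{h}\,z .
\]

The family $\cP$ consists of the probability measures $\PP$ on $\Om$ under which $B=\int_0^\cdot\mu_s\,ds+M$, where $\mu$ is progressively measurable, $M$ is a continuous martingale with $\langle M\rangle=\int_0^\cdot a_s\,ds$, and $|\mu|\le L$, $|a|\le L$.

Besides the theorems of Arzel\`a--Ascoli and Prokhorov and Skorokhod's representation, we use two standard facts (see e.g.\ \cite{Kal}).
\begin{itemize}
\item \emph{The Burkholder--Davis--Gundy (BDG) inequality.} For $p\ge2$ and a discrete-time or continuous martingale $M$ in $\R^d$ with $M_0=0$ and quadratic variation $[M]$, we have $\E[\sup_{s\le t}|M_s|^p]\le C_{p,d}\,\E[(\mathrm{Tr}\,[M]_t)^{p/2}]$.
\item \emph{Kolmogorov's criterion.} If continuous processes $Z^n$ on $[0,T]$ satisfy $Z^n_0=0$ and $\E|Z^n_{s'}-Z^n_s|^3\le C|s'-s|^{3/2}$ for all $n,s,s'$, then their laws are tight for the uniform topology.
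\end{itemize}

\section{Convergence of monotone schemes for PPDE}\label{sec:main}

\subsection{Definition of viscosity solution}

Given $G:\Theta\times\R\times\R^d\times\Sd\to\R$ and $\xi:\Om\to\R$, we study the equation
\begin{equation}\label{eq:PPDE}
-\partial_tu-G(t,\om,u,\partial_\om u,\partial^2_{\om\om}u)=0\quad\text{on }[0,T)\times\Om,
\end{equation}
with $u_T=\xi$. For $(\alpha,\beta,\gamma)\in\R\times\R^d\times\Sd$ and $\delta>0$, set
\[
\phi^{\alpha,\beta,\gamma}(s,z):=\alpha s+\beta\cdot z+\tfrac12z^\top\gamma z,
\qquad
\ch_\delta:=\delta\wedge\inf\{s\ge0:|B_s|\ge\delta\}.
\]
Let $u\in\BUC$ and $t<T$. The jet $\overline\cJ u(t,\om)$ is the set of $(\alpha,\beta,\gamma)$ for which there is $\delta\in(0,T-t]$ such that
\begin{equation}\label{eq:jet}
u(t,\om)\le\E^\PP\big[u(t+\tau,\om\otimes_tB)-\phi^{\alpha,\beta,\gamma}(\tau,B_\tau)\big]
\end{equation}
for all $\PP\in\cP$ and all stopping times $\tau\le\ch_\delta$. Reversing the inequality defines $\underline\cJ u(t,\om)$. Since $\tau=0$ gives equality, these are the jets of \cite{RT}.

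\begin{defn}
A function $u\in\BUC$ is a \emph{$\cP$-viscosity supersolution} of \eqref{eq:PPDE} if
\[
-\alpha-G(t,\om,u(t,\om),\beta,\gamma)\ge0
\]
for all $(t,\om)\in[0,T)\times\Om$ and $(\alpha,\beta,\gamma)\in\overline\cJ u(t,\om)$. It is a \emph{subsolution} if the opposite inequality holds on $\underline\cJ u(t,\om)$, and a \emph{solution} if it is both.
\end{defn}

\subsection{Main result}

A scheme is a family of real-valued maps $\T^{t,\om}_h$, for $(t,\om)\in\Theta$ and $0<h\le T-t$, acting on bounded $\cF_{t+h}$-measurable functions. The numerical solutions $u^h:\Theta\to\R$ satisfy
\begin{equation}\label{eq:scheme}
u^h_T=\xi,\qquad u^h(t,\om)=\T^{t,\om}_h[u^h_{t+h}]\quad\text{for }t\in\Pi_h\cap[0,T-h],\ \om\in\Om .
\end{equation}
Here the grid $\Pi_h$ is any translate of $h\mathbb Z$, for example $T+h\mathbb Z$. It does not matter whether the recursion also holds off the grid.

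\begin{defn}\label{def:M}
Let $\cM_h$ be the set of probability measures $m$ on $\R^d$ whose mean, covariance matrix and third moment satisfy
\begin{equation}\label{eq:moments}
|\mathrm{mean}(m)|\le Lh,\qquad|\mathrm{Cov}(m)|\le Lh,\qquad\int|z|^3\,m(dz)\le Lh^{3/2}.
\end{equation}
The norms are those used in the definition of $\cP$.
\end{defn}

\begin{assum}\label{ass:scheme}
(i) \emph{Consistency.} For $(t,\om)\in[0,T)\times\Om$ and $\f\in C_c^\infty(\R\times\R^d)$, the quotient
\begin{equation}\label{eq:cons}
\frac{\f_{t+s}(\om\otimes_tx)+c-\T_h^{t+s,\,\om\otimes_tx}[\f_{t+s+h}+c]}{h}
\end{equation}
tends to $-\partial_t\f-G(t,\om,\f,\partial_z\f,\partial^2_{zz}\f)$ as $(s,\|x\|,h,c)\to0$ with $s\ge0$. In this limit, $\f$ and its derivatives are evaluated at $(t,\om_t)$.

\smallskip\noindent
(ii) \emph{Monotonicity.} There is a function $\bar\delta$ with $\bar\delta(h)\to0$ as $h\downarrow0$ such that, for all $(t,\om,h)$ and all bounded $\cF_{t+h}$-measurable $\psi,\psi'$, the condition
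\begin{equation}\label{eq:premise}
\int(\psi-\psi')(\om\otimes^h_tz)\,m(dz)\ge0\quad\text{for all }m\in\cM_h
\end{equation}
implies $\T^{t,\om}_h[\psi]-\T^{t,\om}_h[\psi']\ge-h\bar\delta(h)$.

\smallskip\noindent
(iii) \emph{Stability.} The functions $u^h$ have a common bound and a common modulus of continuity on $\Theta$.
\end{assum}

\begin{thm}[Ren and Tan {\cite[Theorem 3.9]{RT}}]\label{thm:main}
Let Assumption \ref{ass:scheme} hold. Suppose that \eqref{eq:PPDE} satisfies comparison: $v\le v'$ on $\Theta$ whenever $v\in\BUC$ is a $\cP$-viscosity subsolution, $v'\in\BUC$ is a $\cP$-viscosity supersolution, and $v_T\le v'_T$. Then \eqref{eq:PPDE} has a unique bounded $\cP$-viscosity solution $u$ with $u_T=\xi$. As $h\to0$, we have $u^h\to u$ locally uniformly, that is, uniformly on compact subsets of $\Theta$.
\end{thm}

\begin{rem}[Comparison with the hypotheses of \cite{RT}]
The hypotheses of \cite{RT} imply ours.

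\smallskip\noindent
(1) Stability and comparison are unchanged. Consistency is required in \cite{RT} for a class of test functions that contains ours. The $y$-argument of $G$ in the limit, written $u(t,\om)$ there, is the value of the test function at the base point, as in \cite{BS,ZZ}. The further conditions of \cite{RT}, that $G$ be continuous and nondecreasing in $\gamma$ and that $\xi$ be continuous, will not be invoked.

\smallskip\noindent
(2) In \cite{RT}, the conclusion of (ii) is required whenever
\begin{equation}\label{eq:RT}
\inf_{0\le\lambda\le L}\underline{\mathcal E}_h\big[e^{\lambda h}(\psi-\psi')(\om\otimes_t\cdot)\big]\ge0 .
\end{equation}
Here $\underline{\mathcal E}_h$ is the infimum of expectations over linearly interpolated controlled walks. Their increments are $\Phi_h(k,U_i)$, where $k$ is the control, the $U_i$ are independent uniform variables, and the law $m_k$ of $\Phi_h(k,U_i)$ satisfies \eqref{eq:moments}. (We read \cite[Definition 3.6]{RT} as its use in \cite[Lemma 6.2]{RT} requires: increments lie in $\R^d$, the third moment is absolute, and the control of step $i$ is chosen before $U_i$ is drawn.) Since $\psi-\psi'$ is $\cF_{t+h}$-measurable, only the first step matters, and the left side of \eqref{eq:RT} equals
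\[
\inf_{\lambda,k}\ e^{\lambda h}\int(\psi-\psi')(\om\otimes^h_tz)\,m_k(dz).
\]
Thus \eqref{eq:premise} implies \eqref{eq:RT}, and a scheme that is monotone in the sense of \cite{RT} satisfies (ii).
\end{rem}

\begin{rem}[Mode of convergence]
The convergence obtained in \cite{RT} is the pointwise convergence of an equicontinuous family, which is the same as uniform convergence on compact sets. Assumption \ref{ass:scheme} does not give uniform convergence on balls. Indeed, take $G=0$, $\xi=0$ and
\begin{gather*}
\T^{t,\om}_h[\psi]:=\psi(\om_{t\wedge\cdot})+h\,g_h(t,\om),\\
g_h(t,\om):=1\wedge\sup\{|\om_s-\om_{s'}|:s,s'\le t,\ |s-s'|\le h\}.
\end{gather*}
The functions $g_h$ are $2$-Lipschitz and tend to $0$ pointwise, so the assumption holds with $u^h=(T-t)g_h$. But $u^h\to0$ uniformly on no ball, because every ball contains paths with arbitrarily narrow spikes of a fixed height.
\end{rem}

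\begin{rem}[Comparison with the proof in \cite{RT}]
That proof has four main ingredients:
\begin{itemize}
\item an equivalent definition of viscosity solution (Proposition 3.4 there), proved with the optimal stopping theorem of \cite{ETZos};
\item a Fatou lemma for nonlinear expectations (Lemma 6.1), based on \cite{DHP};
\item a coupling of controlled walks with semimartingales (Lemmas 6.2 and 6.3), based on the strong invariance principle of \cite{Dol,Tan};
\item a discounted control and stopping problem in discrete time, with estimates locating its optimal stopping time (Proposition 6.5).
\end{itemize}
The first two are not needed here, since we work directly with jets and along convergent subsequences. The third is replaced by the tightness argument of Lemma \ref{lem:limit}, and the fourth by iterating the single inequality \eqref{eq:step}.
\end{rem}

\section{Proofs}\label{sec:proofs}

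\subsection{A preliminary result}

Let $0\le s_0<h$ and $s_i:=s_0+ih$. We call a continuous process $X$ an \emph{$h$-chain} on this grid if it vanishes on $[0,s_0]$, is affine on each $[s_i,s_{i+1}]$, and the conditional law of $X_{s_{i+1}}-X_{s_i}$ given $\cG_i:=\sigma(X_{s_i\wedge\cdot})$ belongs to $\cM_h$ for every $i$. Restricted to $[0,T]$, it is a random element of $\Om$.

\begin{lem}\label{lem:limit}
Let $X^h$ be an $h$-chain for each $h$ in a sequence tending to $0$. Along a subsequence, the laws of $X^h$ converge weakly on $\Om$ to some $\PP\in\cP$.
\end{lem}

\begin{proof}
{\bf 1.} \emph{Tightness.} Let $A^h$ and $Q^h$ be the piecewise affine processes, null on $[0,s_0]$, whose increments over $[s_i,s_{i+1}]$ are the conditional mean and covariance of $X^h_{s_{i+1}}-X^h_{s_i}$ given $\cG_i$. Their paths are $L$-Lipschitz, and
\[
M^h:=X^h-A^h,\qquad N^h:=M^h(M^h)^\top-Q^h
\]
are $(\cG_i)$-martingales along the grid. The increments $\Delta_l:=M^h_{s_{l+1}}-M^h_{s_l}$ satisfy $\E|\Delta_l|^3\le8Lh^{3/2}$. By the BDG and H\"older inequalities, for $i<j$,
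\begin{align*}
\E|M^h_{s_j}-M^h_{s_i}|^3&\le C\,\E\Big[\Big(\sum_{l=i}^{j-1}|\Delta_l|^2\Big)^{3/2}\Big]\\
&\le C(j-i)^{1/2}\sum_{l=i}^{j-1}\E|\Delta_l|^3\le8CL\,(s_j-s_i)^{3/2}.
\end{align*}
It follows that $\E|M^h_{s'}-M^h_s|^3\le C'|s'-s|^{3/2}$ for all $s<s'$. This is clear within one cell, where $M^h$ is affine, and in general one cuts $[s,s']$ at its first and last grid points. By Kolmogorov's criterion, $Z^h:=(M^h,A^h,Q^h)$ converges in law along a subsequence to a continuous process $Z=(M,A,Q)$ on $[0,T]$. The paths of $A$ and $Q$ are $L$-Lipschitz, and the laws of $X^h$ converge to the law $\PP$ of $X:=M+A$.

\medskip\noindent
{\bf 2.} \emph{The limit.} Let $0\le s<s'\le T$, and for small $h$ let $p_h$ and $q_h$ be the first and last grid points in $[s,s']$. For every bounded continuous functional $g$,
\[
\E\big[g(Z^h_{s\wedge\cdot})(M^h_{q_h}-M^h_{p_h})\big]=0,
\qquad
\E\big[g(Z^h_{s\wedge\cdot})(N^h_{q_h}-N^h_{p_h})\big]=0 .
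\]
The integrands converge in law and are bounded in $L^{3/2}$, so both identities pass to the limit. Hence $M$ and $MM^\top-Q$ are martingales in the filtration of $Z$. In particular, $X$ has quadratic variation $Q$.

It remains to pass to the filtration of $X$, which we do by the usual projection of the drift. Under the product of Lebesgue measure on $[0,T]$ and the underlying probability, let $\mu(v,X_{v\wedge\cdot})$ be the conditional expectation of the derivative $\dot A_v$ given $(v,X_{v\wedge\cdot})$. We may take $\mu$ Borel with $|\mu|\le L$. If $g$ is bounded and $\cF_s$-measurable, then $g(X)1_{(s,s']}(v)$ is a function of $(v,X_{v\wedge\cdot})$, so
\[
\E\big[g(X)(X_{s'}-X_s)\big]=\E\Big[g(X)\int_s^{s'}\!\dot A_v\,dv\Big]=\E\Big[g(X)\int_s^{s'}\!\mu(v,X_{v\wedge\cdot})\,dv\Big].
\]
Thus $B-\int_0^\cdot\mu(v,B_{v\wedge\cdot})\,dv$ is a $\PP$-martingale. Its quadratic variation is that of $B$, a limit in probability of sums of products of increments. It therefore has the law of $Q$, and is $L$-Lipschitz. So $\PP\in\cP$.
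\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By stability, the separability of $\Theta$ and the Arzel\`a--Ascoli theorem, every sequence $h\to0$ has a subsequence along which $u^h$ converges at every point, and uniformly on compact sets, to some $u\in\BUC$ with $u_T=\xi$. By the next proposition, $u$ is a $\cP$-viscosity solution. Comparison allows at most one solution with terminal value $\xi$. Hence all these limits coincide, and the theorem follows.

\begin{prop}\label{prop:limit}
Let Assumption \ref{ass:scheme} hold. If $u^h\to u$ pointwise along a sequence $h\to0$, then $u$ is a $\cP$-viscosity solution of \eqref{eq:PPDE}.
\end{prop}

\begin{proof}
Throughout, $h$ runs along the given sequence. Assumption \ref{ass:scheme} is preserved when $u^h$, $\T[\psi]$ and $G(\cdot,y,\beta,\gamma)$ are replaced by $-u^h$, $-\T[-\psi]$ and $-G(\cdot,-y,-\beta,-\gamma)$. This exchanges subsolutions and supersolutions, so it suffices to show that $u$ is a supersolution.

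Let $t<T$ and $(\alpha,\beta,\gamma)\in\overline\cJ u(t,\om)$, with $\delta$ as in \eqref{eq:jet}. Suppose for contradiction that
\[
3\eps:=\alpha+G(t,\om,u(t,\om),\beta,\gamma)>0 .
\]
Choose $\f\in C^\infty_c(\R\times\R^d)$ such that
\[
\f(t+s,\om_t+z)=u(t,\om)+\phi^{\alpha-\eps,\beta,\gamma}(s,z)\quad\text{for }|s|\le\delta,\ |z|\le\delta .
\]
For $s\in[0,\delta]$ and $x\in\Om$, put
\[
w^h_s(x):=(u^h_{t+s}-\f_{t+s})(\om\otimes_tx),\qquad w_s(x):=(u_{t+s}-\f_{t+s})(\om\otimes_tx).
\]
These functions have a common bound $C_0$ and a common modulus of continuity for $\dist$. Moreover, $w^h\to w$ pointwise and $w_0=0$. The tangency condition \eqref{eq:jet} becomes
\begin{equation}\label{eq:tangent}
\eps\,\E^\PP[\tau]\le\E^\PP[w_\tau]\quad\text{for all }\PP\in\cP\text{ and all stopping times }\tau\le\ch_\delta .
\end{equation}
Let $s_i=s_0+ih$, with $0\le s_0<h$, be the times $s\ge0$ such that $t+s\in\Pi_h$.

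\medskip\noindent
{\bf 1.} \emph{One step.} We claim that there is $r\in(0,\delta/2)$ with the following property. Whenever $h<r$, $s_i<r$ and $\|x\|_{s_i}<r$, some $m\in\cM_h$ satisfies
\begin{equation}\label{eq:step}
\int w^h_{s_{i+1}}(x\otimes^h_{s_i}z)\,m(dz)<w^h_{s_i}(x).
\end{equation}
Both sides depend only on $x_{s_i\wedge\cdot}$, so we may assume $x=x_{s_i\wedge\cdot}$. Set $c:=w^h_{s_i}(x)$ and $\theta:=(t+s_i,\om\otimes_tx)$. By equicontinuity and $w^h_0\to0$, we have $c\to0$ as $(s_i,\|x\|,h)\to0$. For our $\f$, the quotient \eqref{eq:cons} tends to $-2\eps$. So if $r$ is small enough, then $\bar\delta(h)<\eps$ and
\begin{align*}
\T^\theta_h[\f_{t+s_{i+1}}+c]&\ge\f_{t+s_i}(\om\otimes_tx)+c+\eps h\\
&=u^h(\theta)+\eps h\ >\ \T^\theta_h[u^h_{t+s_{i+1}}]+h\bar\delta(h),
\end{align*}
where the last step uses \eqref{eq:scheme}. The conclusion of the monotonicity condition thus fails at $\theta$ for $\psi=u^h_{t+s_{i+1}}$ and $\psi'=\f_{t+s_{i+1}}+c$. Hence the inequality in \eqref{eq:premise} fails for some $m\in\cM_h$, which is \eqref{eq:step}.

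\medskip\noindent
{\bf 2.} \emph{The chain.} Fix $h<r$ and $s_i<r$. For each $m\in\cM_h$, the set of $x\in\Om$ satisfying \eqref{eq:step} is open, by dominated convergence, and belongs to $\cF_{s_i}$. These sets cover $\{x:\|x\|_{s_i}<r\}$. Since $\Om$ is a separable metric space, a sequence of them already does so. Let $m_i(x)$ be the measure attached to the first set of this sequence that contains $x$. If $\|x\|_{s_i}\ge r$ or $s_i\ge r$, let $m_i(x)$ instead be the point mass at $0$, which belongs to $\cM_h$. The kernels $m_i$ are measurable and depend only on the path up to $s_i$. They define an $h$-chain $X^h$ whose increment over $[s_i,s_{i+1}]$ has conditional law $m_i(X^h)$. Denote by $\PP^h$ its law on $\Om$.

Fix $s\in(0,r)$. For $h<s$, let $s^h$ be the last grid time in $[0,s]$, and let $\sigma$ be the first grid time $s_i$ with $\|B\|_{s_i}\ge r$ ($\sigma=\infty$ if there is none). By \eqref{eq:step}, the sequence $w^h_{s_i\wedge\sigma}$, $s_i\le s$, is a $\PP^h$-supermartingale. Hence $\E^{\PP^h}[w^h_{s^h\wedge\sigma}]\le w^h_{s_0}(0)$. Since $\sigma>s^h$ on $\{\|B\|_s<r\}$, we obtain
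\begin{equation}\label{eq:discrete}
\E^{\PP^h}[w^h_{s^h}]\le w^h_{s_0}(0)+2C_0\,\PP^h(\|B\|_s\ge r).
\end{equation}

\medskip\noindent
{\bf 3.} \emph{The limit.} The measures $\PP^h$ do not depend on $s$. By Lemma \ref{lem:limit}, they converge weakly along a subsequence to some $\PP\in\cP$. By Skorokhod's representation, we may assume that $X^h\to X$ uniformly a.s., where $X$ has law $\PP$. Equicontinuity and pointwise convergence give $w^h_{s^h}(X^h)\to w_s(X)$ a.s., and $w^h_{s_0}(0)\to0$. As the set $\{\|B\|_s\ge r\}$ is closed, \eqref{eq:discrete} and bounded convergence yield
\[
\E^\PP[w_s]\le2C_0\,p(s),\qquad\text{where }p(s):=\PP(\|B\|_s\ge r).
\]
Now take $\tau:=s\wedge\ch_\delta$ in \eqref{eq:tangent}. Since $\tau=s$ on $\{\|B\|_s<r\}$,
\[
\eps s\,(1-p(s))\le\eps\,\E^\PP[\tau]\le\E^\PP[w_\tau]\le\E^\PP[w_s]+2C_0\,p(s)\le4C_0\,p(s)
\]
for all $s\in(0,r)$. Because $\PP\in\cP$, the Markov and BDG inequalities give $p(s)\le r^{-4}\,\E^\PP[\|B\|_s^4]\le Cr^{-4}s^2$. Dividing by $s$ and letting $s\downarrow0$, we get $\eps\le0$, a contradiction.
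\end{proof}

\section{Conclusion}

The convergence theorem of \cite{RT} follows from the one-step inequality \eqref{eq:step} and the weak compactness of chains satisfying the moment bounds \eqref{eq:moments}. Comparison serves only to identify the subsequential limits. Without it, Proposition \ref{prop:limit} still shows that every scheme satisfying Assumption \ref{ass:scheme} produces a $\cP$-viscosity solution along a subsequence. Like the proofs in \cite{BS,RT}, the argument gives no rate of convergence.

\end{document}
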